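# A short proof of the satisfiability threshold for random regular NAE-SAT

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Sly and Sun determined the exact satisfiability threshold of random $d$-regular $k$-NAE-SAT for all large $k$. We give a short, self-contained proof of their theorem. The upper bound is an interpolation on the probability of satisfiability, driven by the AM–GM inequality. The lower bound is a second moment estimate at one explicit profile. It is needed only up to polynomial factors, because a martingale argument then raises polynomially small probability to high probability.

## 1. Introduction

Take $n$ variables with $d$ half-edges each, and $m=dn/k$ clauses with $k$ slots each. Put $N=dn$. The random formula $F$ matches half-edges to slots uniformly at random and gives each slot an independent uniform sign. Under an assignment $\sigma\in\{\pm1\}^n$, a slot matched to variable $v$ has *value* $\sigma_v$ times its sign. A clause is satisfied if its values are not all equal. We let $n\to\infty$ with $k\mid dn$.

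Put $\varepsilon=2^{-k}$. For $x\in[0,\frac12]$ write
$$a=x^{k-1},\qquad \theta=\frac a{1-a},\qquad z_C=1-2x^k,\qquad z_V=2(1-a)^d-(1-2a)^d .$$
Let $x=x(d)$ solve
$$\frac{1-2x}{1-x}=(1-\theta)^{d-1},\qquad \frac{1-\varepsilon}2\le x\le\frac12, \tag{1}$$
and let $d_\star$ be the largest zero of
$$\Phi_\star(d)=-\log(1-x)+(d-1)\log\frac{1-a}{z_C}+\frac dk\log z_C. \tag{2}$$
With $q=2x$, these are the definitions of [DSS].

**Theorem 1** ([DSS, Theorem 1]). *There is an absolute constant $k_0$ such that, for $k\ge k_0$, the probability that $F$ is satisfiable tends to $1$ if $d<d_\star$ and to $0$ if $d>d_\star$.*

We prove this in full. The hypothetical case of an integer $d=d_\star$, discussed separately in [DSS], is not part of the theorem and is not treated here.

### Previous proofs

The proof in [DSS] maps solutions to frozen configurations by a coarsening algorithm. It then maximizes the first and second moment Bethe functionals, which requires excluding boundary maxima and identifying the fixed points of one- and two-copy recursions. It proves that both Hessians are nondegenerate, and reaches high probability by a Fourier analysis of a Doob martingale.

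Chang, Kolhe and Sohn [CKS] proved the upper bound for all $k\ge3$, using the positive-temperature interpolation theorem of Sly, Sun and Zhang [SSZ]. I know of no previous simplification of the lower bound.

### What is new

Three arguments replace all the steps just listed.

1. **A direct upper bound** (Proposition 3). We bound the probability of satisfiability itself, with no temperature and no concentration step.
2. **A boosting principle for the regular model** (Proposition 4). If a slightly harder formula is satisfiable with probability at least $n^{-C}$, then $F$ is satisfiable with high probability.
3. **One inequality for nearly orthogonal pairs** (Lemma 8). It follows from writing the clause law as a product measure plus $2k$ small product corrections. No Bethe functional is maximized.

Several ingredients are known, and we prove the versions we need.

- Frozen configurations come from [BZ, MMW, DSS], and their encoding by edge colours from [CP].
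- Isolation by expansion follows [AR, CP, DSS], and completion along a forest follows [DSS].
- Lemma 6 is essentially the calculation of [AM].
- Interpolation for diluted models is due to [FL, PT]. It was applied to satisfiability probabilities, through frozen variables, in [BGT].
- Section 4 is inspired by recent concentration results for formulas with independent clauses [Car, OAI, Zak]. A potential based on killing assignments with short random clauses is used in that setting in [Ch].

### Conventions

Outside Sections 3 and 4, $k$ is large, and $C$ and $O(\cdot)$ denote absolute constants. Constants in $O_*(\cdot)$ may depend on $k$ and $d$. The number $n$ is large in terms of all other parameters, and "poly" is a factor between $n^{-O_*(1)}$ and $n^{O_*(1)}$. We write $H$ for entropy, $H(u)$ for binary entropy, and $D(\cdot\|\cdot)$ for relative entropy.

We use Pinsker's inequality and the following standard facts about sequences of length $L=O_*(n)$ over a finite alphabet.

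- There are $\mathrm{poly}\cdot e^{LH(\mu)}$ sequences with a given empirical law $\mu$. Their total mass under $\pi^{\otimes L}$ is at most $e^{-LD(\mu\|\pi)}$.
- If $\mu$ is supported on $\operatorname{supp}\pi$ and $L\mu=L\pi+O_*(1)$, the uniform law on these sequences is at most $\mathrm{poly}\cdot\pi^{\otimes L}$.

## 2. The threshold function

Put $d_\pm=(1\pm k^{-2})\,2^{k-1}k\log2$, and
$$\Phi(d,x)=\log z_V-d\Big(1-\frac1k\Big)\log z_C,\qquad \Phi_0(d)=\log2+\frac dk\log(1-2\varepsilon).$$
The expected number of solutions of $F$ is $e^{n\Phi_0(d)}$.

**Lemma 2.** *For real $d\in[d_-,d_+]$, equation (1) has a unique solution. It satisfies*
$$a,\theta=2\varepsilon(1+O(k\varepsilon)),\qquad (1-\theta)^d=\varepsilon(1+O(1/k)),\qquad 1-2x=\tfrac\varepsilon2(1+O(1/k)),$$
$$\Phi_\star(d)=\Phi(d,x(d))=\Phi_0(d)+O(k\varepsilon).$$
*Moreover, $\Phi_\star$ is strictly decreasing on $[d_-,d_+]$, and $d_-<d_\star<d_+$.*

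*Proof.* The estimates on $a$, $\theta$ and $(1-\theta)^d$ hold for every $x$ in the interval of (1). With $w=(1-\theta)^{d-1}$, the equation reads $x=\frac12-\frac{w}{2(2-w)}$. The right side maps the interval into itself and has derivative $O(k^2\varepsilon)$. So the solution is unique and smooth in $d$, and $1-2x$ is as stated.

At the solution,
$$z_V=(1-a)^{d-1}\big[2(1-a)-(1-2a)w\big]=\frac{(1-a)^{d-1}z_C}{1-x}. \tag{3}$$
This gives $\Phi_\star(d)=\Phi(d,x(d))$. Up to $O(k\varepsilon)$, the three terms of (2) are $\log 2$, $0$ and $\frac dk\log(1-2\varepsilon)$.

By (3) and $1-w=x/(1-x)$, at the solution we have
$$\partial_x\log z_V=-\frac{2d(k-1)a}{z_C}=d\Big(1-\frac1k\Big)\partial_x\log z_C .$$
Hence $\Phi_\star'=\partial_d\Phi=k^{-1}\log(1-a)+O(\varepsilon^2)<0$.

Finally, $\Phi_\star(d_-)=k^{-2}\log2+O(k\varepsilon)>0$. For $d\ge d_+$ and any $x$ in the interval, (2) is at most $\log2-2x^kd/k<0$, since $1-a\le z_C$. ∎

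## 3. The upper bound

**Proposition 3.** *For all $k\ge3$, $d\ge1$ and $x\in[0,\frac12]$,*
$$\mathbb P(F\text{ is satisfiable})\le\exp\big(n\Phi(d,x)+O_*(\sqrt n)\big).$$

This proves Theorem 1 for $d_\star<d\le d_+$. For $d>d_+$ we have $\Phi_0(d)<0$, and Markov's inequality suffices.

*Proof.* A *warning* on a half-edge is a random constraint on its variable. It forbids $+1$ with probability $a$, forbids $-1$ with probability $a$, and otherwise does nothing.

Place $i$ random clauses and $j$ independent warnings on $ki+j$ distinct uniformly random half-edges. Let $\ell(i,j)$ be the logarithm of the probability that this system is satisfiable. We must bound $\ell(m,0)$, and we know that $\ell(0,N)=n\log z_V$. Increasing either argument by one lowers $\ell$ by an amount in $[0,\log2]$.

Let $w=\lceil\sqrt n\rceil$, and suppose at least $w$ half-edges are unused. Condition on the system being satisfiable. Call a variable *fixed* if it has the same value in all solutions. Let $2y$ be the fraction of unused half-edges that belong to fixed variables, and let $\bar y$ be the conditional mean of $y$.

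A new warning destroys all solutions with probability exactly $2ay$. A new clause does so whenever its variables are all fixed and its values are equal. This has probability $2y^k-O_*(1/w)$. By Jensen's inequality,
$$\ell(i,j+1)-\ell(i,j)=\log(1-2a\bar y),\qquad \ell(i+1,j)-\ell(i,j)\le\log(1-2\bar y^k)+O_*(1/w).$$
Two applications of AM–GM give
$$(1-2\bar y^k)(1-2x^k)^{k-1}\le\Big(1-2\,\frac{\bar y^k+(k-1)x^k}k\Big)^k\le(1-2a\bar y)^k .$$
Therefore
$$\ell(i+1,j)+(k-1)\log z_C\le\ell(i,j)+k\,[\ell(i,j+1)-\ell(i,j)]+O_*(1/w). \tag{4}$$

Put $m'=m-w$ and $A_i=w^{-1}\sum_{j=0}^{w-1}\ell(i,k(m'-i)+j)$. For $i<m'$, average (4) over the $w$ consecutive values of $j$ starting at $k(m'-i-1)$. The sums of $k[\ell(i,j+1)-\ell(i,j)]$ and of $\ell(i,j+k)-\ell(i,j)$ both telescope, and they differ by $O(k^2)$. Hence
$$A_{i+1}+(k-1)\log z_C\le A_i+O_*(1/w).$$
Sum over $i$, and use $\ell(m,0)\le A_{m'}+O_*(w)$ and $A_0\le\ell(0,N)+O_*(w)$. ∎

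## 4. From polynomial probability to high probability

A *test* is a not-all-equal clause on three independent uniform half-edges, with independent uniform signs. Tests are sampled with replacement and do not use up half-edges.

Fix $\delta\in(0,1/k)$ and put $t=\lfloor\delta n\rfloor$. Form $F^+$ from $F$ by shortening each of the last $t$ clauses to its first three slots, and adding $t$ independent tests. Shortening a clause makes it harder to satisfy.

**Proposition 4.** *Fix $k\ge11$, $d\ge 1$ and $\delta$. If $\mathbb P(F^+\text{ is satisfiable})\ge n^{-K}$ for a constant $K$ and all large $n$, then $\mathbb P(F\text{ is satisfiable})\to1$.*

*Proof.* In this proof, constants may depend on $k,d,\delta$.

For $S\subseteq\{\pm1\}^n$, let $X(S)$ be the expected number of independent tests needed to eliminate every element of $S$. It is finite and increasing in $S$, and $X(\emptyset)=0$. Identify a clause or formula with its set of solutions. Conditioning on the first test $\tau$ gives
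$$\mathbb E\,[X(S)-X(S\cap\tau)]\le1. \tag{5}$$

Let $G$ be $F$ with the last slot dropped from each of the last $t$ clauses. Every solution of $G$ solves $F$, so it suffices to show that $X(G)>0$ with high probability.

*The effect of one clause.* Let $G'$ consist of the clauses of $G$ in some fixed set of positions. Let $b$ be one of them, and choose nine of its slots. Condition on the half-edges and signs in all slots other than these nine and the $t$ dropped slots. This determines $G'-b$.

Split the nine slots into three triples. Their conditional law is at most $(N/t)^9\le C$ times the law of three independent tests. Each triple, viewed as a clause, implies $b$. So $\Delta=X(G'-b)-X(G')\ge0$ can exceed $z$ only if each of the three triples lowers $X(G'-b)$ by more than $z$. By (5) and Markov's inequality,
$$\mathbb P(\Delta>z\mid\cdots)\le Cz^{-3},\qquad\text{so}\qquad \mathbb E[\Delta+\Delta^2\mid\cdots]\le C. \tag{6}$$

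*Concentration.* Reveal the clauses $b_1,\dots,b_m$ of $G$ in order, and let $\mathbb E_i$ denote expectation given the first $i$. Write $X(G)=X(G-b_i)-\Delta_i$.

Given the first $i-1$ clauses, $\mathbb E_iX(G-b_i)$ is a function $\varphi(A)$ of the set $A$ of half-edges used by $b_i$. Let $A'$ be obtained from $A$ by replacing a half-edge $e$ with an unused half-edge $e'$. Interchanging $e$ and $e'$ couples the two conditional laws.

Condition also on the slot occupied by $e'$ under the first law. If it is a dropped slot, the interchange leaves $G-b_i$ unchanged. Otherwise it changes one later clause $b$, and raises $X(G-b_i)$ by at most $X(G-b_i-b)-X(G-b_i)$. Apply (6) to nine slots of $b$ other than that of $e'$. This gives $\varphi(A')-\varphi(A)\le C$.

Any two choices of $A$ are at most $k$ replacements apart, so $|(\mathbb E_i-\mathbb E_{i-1})X(G-b_i)|\le C$. Using (6) for $\Delta_i$, the martingale differences $U_i=(\mathbb E_i-\mathbb E_{i-1})X(G)$ satisfy
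$$U_i\le C,\qquad \mathbb E_{i-1}U_i^2\le C .$$
Thus $\operatorname{Var}X(G)\le Cn$. For $0\le\lambda\le1$ we also have $e^{\lambda U_i}\le1+\lambda U_i+C\lambda^2U_i^2$, so $\mathbb Ee^{\lambda(X(G)-\mathbb EX(G))}\le e^{C\lambda^2n}$. Hence, for some $c>0$,
$$\mathbb P\big(X(G)\ge\mathbb EX(G)+n^{2/3}\big)\le e^{-cn^{1/3}}. \tag{7}$$

*Conclusion.* If $X(G)\le n^{3/4}$, each batch of $\lceil2n^{3/4}\rceil$ tests eliminates all solutions of $G$ with probability at least $\frac12$. Then $F^+$ is satisfiable with conditional probability at most $e^{-cn^{1/4}}$. The hypothesis therefore gives $\mathbb P(X(G)>n^{3/4})\ge n^{-K}/2$.

By (7), $\mathbb EX(G)\ge n^{3/4}-n^{2/3}$. Chebyshev's inequality now gives $\mathbb P(X(G)=0)\le Cn^{-1/2}$. ∎

Theorem 1 is thus reduced to the following statement, which occupies the rest of the paper.

**Proposition 5.** *If $k\ge k_0$, $d<d_\star$, and $\delta$ is small enough in terms of $k$ and $d$, then $F^+$ is satisfiable with probability at least $n^{-O_*(1)}$.*

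## 5. Pairs of solutions

The *overlap* of two assignments is $\rho=n^{-1}\sum_v\sigma_v\sigma'_v$. Let $Y$ count the solutions of $F^+$, and let $Y_\rho$ count ordered pairs of solutions with overlap $\rho$. Then
$$\mathbb EY=2^n(1-2\varepsilon)^{m-t}(3/4)^{2t}\le e^{n\Phi_0(d)}.$$

**Lemma 6.** *Let $d<d_\star$ and $\delta\le k^{-3}/2$. For $|\rho|\le1-2k^{-3}$,*
$$\mathbb EY_\rho\le(N+1)(\mathbb EY)^2e^{-n\rho^2/(2k^3)} .$$
*If $d\le d_-$, this holds for all $\rho$.*

*Proof.* Fix $\sigma,\sigma'$ with overlap $\rho$. The products $\sigma_v\sigma_v'$, read along the $N$ slots, are distributed as i.i.d. signs of mean $\rho$ conditioned to have sum $N\rho$. That event has probability at least $1/(N+1)$.

For i.i.d. products, both assignments satisfy a clause of length $j$ with probability
$$(1-2^{1-j})^2+2^{1-j}\psi_j(\rho),\qquad \psi_j(\rho)=\Big(\frac{1+\rho}2\Big)^j+\Big(\frac{1-\rho}2\Big)^j-2^{1-j}.$$
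For $j=3$ this is $(3/4)^2(1+\rho^2/3)$. Put $I(\rho)=\log2-H(\frac{1+\rho}2)$ and $\kappa=2\varepsilon d/(k(1-2\varepsilon)^2)$. Then
$$\mathbb EY_\rho\le(N+1)(\mathbb EY)^2\exp\big(n[-I(\rho)+\kappa\psi_k(\rho)+\delta\rho^2]\big).$$
By Lemma 2, $\kappa\le\log2+O(k\varepsilon)$. It suffices to show that $I-\kappa\psi_k\ge k^{-3}\rho^2$. Write $|\rho|=1-2u$, and note that $\psi_k\le e^{-ku}$.

- Suppose $u\ge1/k$. Since $\psi_k/\rho^2$ increases with $|\rho|$, we get $\kappa\psi_k\le\kappa e^{-1}(1-2/k)^{-2}\rho^2\le\rho^2/3$. On the other hand, $I\ge\rho^2/2$.
- Suppose $k^{-3}\le u\le1/k$. Then $\psi_k\le1-ku/2$ and $I\ge\log2-u(1+3\log k)$. So $I-\kappa\psi_k\ge u$.
- Suppose $u\le k^{-3}$ and $d\le d_-$. Then $I\ge\log2-O(k^{-3}\log k)$, while $\kappa\psi_k\le(1-k^{-2})\log2+O(\varepsilon)$. ∎

For $d\le d_-$, Proposition 5 follows from $\mathbb P(Y>0)\ge(\mathbb EY)^2/\mathbb EY^2$. From now on $d_-<d<d_\star$ and $x=x(d)$, so $\Phi_\star=\Phi_\star(d)>0$.

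## 6. Colourings

### Local laws

We use three colours: $\mathsf r$ (the clause forces the variable), $\mathsf b$ (the variable is frozen, but not forced by this clause), and $\mathsf f$ (the variable is free). A *label* is a pair $(c,y)$ of a colour and a value $y=\pm1$. Define
$$A(\mathsf r)=a,\quad A(\mathsf b)=A(\mathsf f)=1-2a,\qquad B(\mathsf r)=1-x,\quad B(\mathsf b)=x,\quad B(\mathsf f)=\tfrac12-x .$$

**One slot.** Let $\pi_1(c,y)=A(c)B(c)/z_C$. This is a probability law. Its colour marginal $p$ has $p(\mathsf r)=\Theta(\varepsilon)$ and $\beta:=p(\mathsf f)=\Theta(\varepsilon)$.

**A variable.** A *variable type* is a sign $\sigma$ together with colours $c_1,\dots,c_d$ for the half-edges. Either all colours are $\mathsf f$ (the variable is *free*), or they lie in $\{\mathsf r,\mathsf b\}$ with at least one $\mathsf r$ (it is *frozen*).

Let $\pi_V$ give each type mass $z_V^{-1}\prod_iA(c_i)$, halved for the two free types. This is a probability law. By (1) and (3), each $c_i$ has law $p$:
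$$\frac{2a(1-a)^{d-1}}{z_V}=\frac{2a(1-x)}{z_C}=p(\mathsf r),\qquad \frac{(1-2a)^d}{z_V}=\frac{(1-2a)(1-2x)}{z_C}=p(\mathsf f).$$
Since $z_V\ge(1-a)^d$,
$$\text{the law of }(\mathbf 1\{c_i=\mathsf r\})_{i\le d}\text{ is at most }2\,\mathrm{Bernoulli}(\theta)^{\otimes d}. \tag{8}$$

**A $k$-clause.** Let $M$ be $\pi_1$ conditioned on $c\ne\mathsf r$, so $M(c,y)=B(c)$ for $c\neq\mathsf r$. Draw $k$ independent labels from $M$, conditioned on being neither all $(\mathsf b,+)$ nor all $(\mathsf b,-)$. If $k-1$ of them equal $(\mathsf b,y)$, change the remaining one to $(\mathsf r,-y)$. Call the resulting law $\pi_k$.

Each pattern in its support has mass $z_C^{-1}\prod_iB(c_i)$. Each coordinate has law $\pi_1$, since before conditioning the other $k-1$ labels all equal $(\mathsf b,y)$ with probability $a$. Every pattern in the support has the following property.

> **(P)** A slot is $\mathsf r$ if and only if the other $k-1$ slots are non-free and have a common value. In that case those slots are $\mathsf b$, and the $\mathsf r$-slot has the opposite value.

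**A 3-clause.** With probability $3\beta$, colour one uniformly chosen slot $\mathsf f$. Colour all remaining slots independently from $p(\cdot\mid c\ne\mathsf f)$. Choose the values uniformly, subject to the non-free slots containing both values. Call this law $\pi_3$. Again each coordinate has law $\pi_1$.

### Valid colourings

Split the $N$ slots into *blocks*: the $m-t$ full clauses, the $t$ shortened clauses, and the $(k-3)t$ idle slots as singletons.

Let $\mathcal V$ be the set of assignments of types to variables having fixed type counts $n\pi_V+O_*(1)$. Let $\mathcal C$ be the set of labellings of the blocks having fixed pattern counts, where the counts for blocks of size $j$ are proportional to $\pi_j$ up to $O_*(1)$. We use only patterns in the supports.

All these laws have colour marginal $p$. So, by adjusting $O_*(1)$ idle slots, we may assume that each colour $c$ occurs the same number $N_c$ of times in $\mathcal V$ as in $\mathcal C$. Let $n_{\mathsf f}=\beta n+O_*(1)$ be the number of free variables.

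A *colouring* $\chi=(\xi,\zeta)\in\mathcal V\times\mathcal C$ is *valid* if each slot's label consists of the colour of its matched half-edge and its value under the signs $\sigma$ of $\xi$. This means that the matching preserves colours and that every slot has one prescribed sign. So
$$\mathbb P(\chi\text{ valid})=2^{-N}\frac{\prod_cN_c!}{N!}=\mathrm{poly}\cdot e^{-NH(\pi_1)} .$$

The product formulas give
$$\begin{aligned}H(\pi_V)&=\log z_V-d\,\mathbb E_p\log A+\beta\log2,\\ H(\pi_k)&=\log z_C-k\,\mathbb E_p\log B,\\ H(\pi_1)&=\log z_C-\mathbb E_p\log A-\mathbb E_p\log B.\end{aligned}$$
Thus $H(\pi_V)+\frac dkH(\pi_k)-dH(\pi_1)=\Phi_\star+\beta\log2$. The expected number of valid colourings is therefore
$$\Lambda=\exp\big(n[\Phi_\star+\beta\log2+O_*(\delta)]\big). \tag{9}$$

By (P), given the formula, a valid colouring is determined by $\sigma$, its set of free variables, and the colours of the last $kt$ slots.

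### Good colourings

Fix $\eta\in(0,k^{-3})$ with $3H(\eta)\le\Phi_\star/2$. Consider a valid colouring.

A full clause is *open* if its non-free slots do not contain both values. By (P), an open clause has at least two free slots. A set $S$ of frozen variables is *closed* if every full clause whose $\mathsf r$-slot is matched to $S$ also has a $\mathsf b$-slot matched to $S$. The colouring is *good* if:

- **(G1)** the bipartite multigraph between free variables and open clauses is a forest;
- **(G2)** no closed set has size in $[\eta n,\,2k^{-3}n]$.

**Lemma 7.** *For small enough $\delta$, every colouring satisfies $\mathbb P(\chi\text{ good}\mid\chi\text{ valid})\ge\frac12$.*

*Proof.* Given validity, the matchings of the three colours are independent and uniform.

*(G1).* Let $T$ count ordered pairs of distinct free slots lying in a common open clause. By the definition of $\pi_k$,
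$$T\le mk^2(1-2x)^2\cdot\frac{2(1-x)^{k-2}}{z_C}+O_*(1)\le Ck^2\varepsilon\, n_{\mathsf f}.$$
A cycle through $j\le n_{\mathsf f}$ free variables prescribes $2j\le N_{\mathsf f}/2$ matched pairs. So the expected number of cycles, including double edges, is at most
$$\sum_{j\ge1}(n_{\mathsf f}d^2T)^j(2/N_{\mathsf f})^{2j}=\sum_{j\ge1}(4T/n_{\mathsf f})^j\le\tfrac14 .$$

*(G2).* Let $R_v$ be the number of $\mathsf r$ half-edges at $v$. Fix a set $S$ of $sn$ frozen variables with $\eta\le s\le2k^{-3}$, and put $z=2ks\le4k^{-2}$.

Expose the $\mathsf r$ matching. At least $\sum_{v\in S}R_v-kt$ full clauses have their $\mathsf r$-slot matched to $S$. Any $j$ specified $\mathsf b$-slots are all matched to $S$ with probability at most $(2s)^j$. Hence
$$\mathbb P(S\text{ closed})\le z^{-kt}\prod_{v\in S}z^{R_v}.$$
By (8), and since $d\theta z=O(kz)=O(1)$,
$$\sum_{v\text{ frozen}}z^{R_v}\le2n\big[(1-\theta+\theta z)^d-(1-\theta)^d\big]+O_*(1)\le C\varepsilon kzn .$$
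The expected number of closed sets of size $sn$ is therefore at most
$$z^{-kt}\frac{(C\varepsilon kzn)^{sn}}{(sn)!}\le(2k\eta)^{-k\delta n}(2eCk^2\varepsilon)^{sn}\le e^{-\eta n}$$
for small $\delta$. Sum over the at most $n$ sizes. ∎

### The random variable

The variable types $\xi$ give each slot of a test a label, namely the colour of its half-edge and its value. Let $W(\xi)$ be the product, over the $t$ tests, of the density $\pi_3/\pi_1^{\otimes3}$ evaluated at these labels. The labels are i.i.d. with law $\pi_1+O_*(1/n)$. So $\mathbb EW=e^{O_*(1)}$, and always $W\le e^{O_*(\delta)n}$. Define
$$Z=\sum_{\chi=(\xi,\zeta)\text{ valid and good}}W(\xi).$$
The tests are independent of $F$, so Lemma 7 gives
$$\mathbb EZ=e^{O_*(1)}\Lambda. \tag{10}$$

Every colouring that contributes to $Z$ yields a solution of $F^+$ agreeing with $\sigma$ on the frozen variables. Indeed, the frozen variables already satisfy the tests, the shortened clauses and the full clauses that are not open. For the open clauses, root each tree of (G1) at a variable and assign values outwards. Each open clause has a child variable, which can be set to satisfy it.

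It remains to prove that $\mathbb EZ^2\le\mathrm{poly}\cdot\Lambda^2$.

## 7. An inequality for nearly orthogonal pairs

Let $\mu$ be a law on pairs of variable types. The *state* of half-edge $i$ is $(c_i,c'_i,\sigma\sigma')$. Let $\nu$ be the law of the state of a uniformly chosen half-edge. When $\mu=\pi_V\otimes\pi_V$, this law is $\nu_0(c,c',s)=p(c)p(c')/2$.

Define a function of two labels by
$$g\big((c,y),(c',y')\big)=\frac{\nu(c,c',yy')}{\nu_0(c,c',yy')}.$$
For $j\in\{1,3,k\}$ put
$$K_j=\mathbb E\prod_{i=1}^jg(\omega_i,\omega_i'),\qquad \omega,\omega'\text{ independent with law }\pi_j .$$

**Lemma 8.** *Suppose both marginals of $\mu$ are $\pi_V$, and $|\mathbb E_\mu\sigma\sigma'|\le2k^{-2}$. Let $D=D(\mu\|\pi_V\otimes\pi_V)$. Then*
$$K_1=1,\qquad K_3\le1+O_*(D),\qquad K_k\le1+C\varepsilon D/k .$$

*Proof.* **Step 1: bounds on $\Delta=\nu-\nu_0$.** Put $\gamma=\min(1,\sqrt D)$ and $u=\min(k^{-2},\sqrt D)$. We claim that
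$$|\Delta(c,c',s)|\le C\cdot\begin{cases}\gamma&\text{always},\\ u&\text{if }c=c'=\mathsf b,\\ \varepsilon\gamma&\text{if }c=\mathsf r\text{ or }c'=\mathsf r,\\ (\varepsilon/k)(\sqrt{k\varepsilon D}+D)&\text{if }c=c'=\mathsf r.\end{cases} \tag{11}$$
The first bound is Pinsker's inequality. The second follows from the first and from $\nu(\mathsf b,\mathsf b,s)=\frac12(1+s\,\mathbb E_\mu\sigma\sigma')+O(\varepsilon)$.

For the others, write $\mathbb E_0$ for expectation under $\pi_V\otimes\pi_V$. Suppose $f\ge0$ and $\mathbb E_0f^2e^f\le V$. For $|\lambda|\le1$, the variational inequality for relative entropy gives
$$\lambda\mathbb E_\mu f\le D+\log\mathbb E_0e^{\lambda f}\le D+\lambda\mathbb E_0f+\lambda^2V .$$
Taking $\lambda=\pm\min(1,\sqrt{D/V})$ yields
$$|\mathbb E_\mu f-\mathbb E_0f|\le2\sqrt{VD}+2D. \tag{12}$$

Let $T$ be the number of half-edges in the state under consideration, so that $\Delta=(\mathbb E_\mu T-\mathbb E_0T)/d$. Recall that $d=\Theta(k/\varepsilon)$.

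If the state contains an $\mathsf r$, then $T$ is at most the number of $\mathsf r$'s in one of the two types. By (8), we can apply (12) to $f=T/k$ with $V=C$. Both expectations of $f$ are also at most $C$, because the marginals are $\pi_V$. This gives the third bound.

If $c=c'=\mathsf r$, then (8) gives
$$\mathbb E_0T^2e^T\le\mathbb E_0(e^{2T}-1)\le4\big[(1+e^2\theta^2)^d-1\big]\le Ck\varepsilon .$$
Applying (12) to $f=T$ gives the fourth bound.

**Step 2: expansion.** Write $g=1+h$. For signed measures $\alpha,\alpha'$ on labels, put $h(\alpha,\alpha')=\iint h\,d\alpha\,d\alpha'$. Both colour marginals of $\nu$ are $p$, so
$$h(\pi_1,\cdot)=h(\cdot,\pi_1)=0. \tag{13}$$
Expand $\prod_i(1+h(\omega_i,\omega_i'))$. The linear terms have mean zero. So $K_j-1$ is the mean of the terms of degree at least two. Since $h=O_*(\gamma)$, the claims about $K_1$ and $K_3$ follow.

For $K_k$, let $L_y$ be the point mass at $(\mathsf b,y)$. Let $Q_y$ be the signed measure whose nonzero masses are
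$$Q_y(\mathsf r,-y)=1-x,\quad Q_y(\mathsf b,-y)=-x,\quad Q_y(\mathsf f,\pm)=x-\tfrac12,\quad Q_y(\mathsf b,y)=-x/k .$$
The definition of $\pi_k$ says exactly that
$$z_C\pi_k=M^{\otimes k}+a\sum_{y=\pm1}\sum_{i=1}^kL_y^{\otimes(i-1)}\otimes Q_y\otimes L_y^{\otimes(k-i)}. \tag{14}$$
Call the $2k$ summands *corrections*. We omit the subscripts $y$ below, as the bounds hold for all choices. We have
$$h(\alpha,\alpha')=\frac12\sum_{c,y,c',y'}\frac{\alpha(c,y)}{\pi_1(c,y)}\,\frac{\alpha'(c',y')}{\pi_1(c',y')}\,\Delta(c,c',yy').$$
Relative to $\pi_1$, the measure $L$ has density $O(1)$ and is supported on $\mathsf b$. The measure $Q$ has density $O(1/\varepsilon)$ on $\mathsf r$ and $O(1)$ elsewhere. By (13), inside $h$ we may replace $M$ by $-\pi_1\mathbf 1_{\mathsf r}/(1-p(\mathsf r))$, which has density $O(1)$ and is supported on $\mathsf r$. So (11) gives, with the arguments in either order,
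$$|h(M,M)|,\ |h(M,L)|\le C\varepsilon\gamma,\qquad |h(M,Q)|,\ |h(L,Q)|\le C\gamma,$$
$$|h(L,L)|\le Cu,\qquad |h(Q,Q)|\le\frac{C}{k\varepsilon}\big(\sqrt{k\varepsilon D}+D\big).$$

**Step 3: summation.** Insert (14) for both $\omega$ and $\omega'$. Consider two product measures $\bigotimes\alpha_i$ and $\bigotimes\alpha_i'$ that occur, and put $h_i=|h(\alpha_i,\alpha_i')|$. Every factor has total mass of absolute value at most $1$. So, apart from the coefficients $a$, their terms of degree at least two contribute at most
$$\sum_{i<j}h_ih_j\prod_{l\ne i,j}(1+h_l).$$
All but at most two of the $h_i$ are $O(k^{-2})$. There are four cases.

| Pair of measures | Sum of coefficients | Contribution of each |
|---|---|---|
| $M^{\otimes k}$ twice | $1$ | $Ck^2\varepsilon^2D$ |
| $M^{\otimes k}$ and a correction | $O(k\varepsilon)$ | $Ck\varepsilon D$ |
| two corrections, $Q$'s in different slots | $O(k^2\varepsilon^2)$ | $Ck^2D$ |
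| two corrections, $Q$'s in the same slot | $O(k\varepsilon^2)$ | $Ck^2D+Cku\,\lvert h(Q,Q)\rvert$ |

Since $u\le\sqrt D$ and $u\le k^{-2}$,
$$ku\,|h(Q,Q)|\le C\varepsilon^{-1}\big(\sqrt{k\varepsilon}+k^{-2}\big)D .$$
Adding the four rows gives $z_C^2(K_k-1)\le C\varepsilon D/k$. ∎

## 8. The second moment

Split $\mathbb EZ^2$ according to the overlap $\rho$ of the sign vectors $\sigma,\sigma'$ of the two colourings $\chi,\chi'$.

**Case 1: $|\rho|\le k^{-2}$.** Drop the requirement of goodness. Fix $\xi,\xi'\in\mathcal V$ with joint empirical law $\mu$, and define $\nu,g,K_j,D$ as in Section 7.

Both colourings can be valid only if the slot states $(c,c',yy')$ given by $\zeta,\zeta'$ have empirical law $\nu$. In that case, both are valid exactly when the matching preserves states and every slot has one prescribed sign. Since $D(\nu\|\nu_0)=2H(p)+\log2-H(\nu)+O_*(1/n)$,
$$\frac{\mathbb P(\chi,\chi'\text{ valid})}{\mathbb P(\chi\text{ valid})^2}=\mathrm{poly}\cdot\frac{2^{-N}e^{-NH(\nu)}}{e^{-2NH(\pi_1)}}=\mathrm{poly}\cdot e^{ND(\nu\|\nu_0)}=\mathrm{poly}\cdot\prod_{\text{slots }e}g(\zeta_e,\zeta'_e).$$
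The last expression is nonnegative, so it bounds the ratio for all $\zeta,\zeta'$.

The uniform law on $\mathcal C$ is at most poly times the law of independent blocks with laws $\pi_j$. So the average of the ratio over $\zeta,\zeta'$ is at most $\mathrm{poly}\cdot K_k^{m-t}K_3^tK_1^{(k-3)t}$. Each slot of a test has label pair $(\omega,\omega')$ with probability $\pi_1(\omega)\pi_1(\omega')g(\omega,\omega')$. Hence $\mathbb E\,W(\xi)W(\xi')=K_3^t$.

The marginals of $\mu$ are $\pi_V+O_*(1/n)$. Moving mass $O_*(1/n)$ makes them exactly $\pi_V$. This changes $\rho$ and each $K_j$ by $O_*(1/n)$, and $D$ by $O_*(n^{-1}\log n)$. Since $m\le n/\varepsilon$, Lemma 8 gives
$$K_k^{m-t}K_3^{2t}K_1^{(k-3)t}\le\mathrm{poly}\cdot e^{nD\,(C/k+O_*(\delta))}\le\mathrm{poly}\cdot e^{nD}.$$

A uniform pair $\xi,\xi'\in\mathcal V$ has empirical law $\mu$ with probability at most $\mathrm{poly}\cdot e^{-nD}$. There are polynomially many $\mu$. So this case contributes at most $\mathrm{poly}\cdot\Lambda^2$.

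**Case 2: $k^{-2}<|\rho|<1-3k^{-3}$.** Turn each contributing colouring into a solution of $F^+$, as in Section 6. This changes overlaps by $O(\varepsilon)$. So the resulting pair of solutions has overlap of absolute value in $[k^{-2}/2,\,1-2k^{-3}]$.

Each solution arises from at most
$$\binom n{n_{\mathsf f}}2^{n_{\mathsf f}}3^{kt}\le\exp\big(n[O(k\varepsilon)+O_*(\delta)]\big)$$
colourings. By Lemma 6, this case contributes at most
$$\exp\big(n[2\Phi_0(d)-k^{-7}/8+O(k\varepsilon)+O_*(\delta)]\big).$$
By (9) and $\Phi_\star=\Phi_0(d)+O(k\varepsilon)$, this is at most $\Lambda^2$ for small $\delta$.

**Case 3: $|\rho|\ge1-3k^{-3}$.** Fix the formula and a good valid $\chi$. We count the valid $\chi'$ with $\rho\ge1-3k^{-3}$. The same argument covers negative $\rho$, after reversing all signs and values in $\chi'$.

Let $S$ be the set of variables frozen in $\chi$ that are free or have the opposite sign in $\chi'$. Then $|S|\le\frac32k^{-3}n+n_{\mathsf f}\le2k^{-3}n$.

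The set $S$ is closed for $\chi$. To see this, take a full clause with an $\mathsf r$-slot in $\chi$, none of whose $\mathsf b$-slots is matched to $S$. In $\chi'$ those $k-1$ slots are non-free and keep their common value. By (P), the $\mathsf r$-slot keeps its label, so its variable is not in $S$.

By (G2), $|S|<\eta n$. Consequently each of the following sets has size at most $\eta n$:

- the variables frozen in $\chi$ and free in $\chi'$;
- the variables free in $\chi$ and frozen in $\chi'$, since both colourings have $n_{\mathsf f}$ free variables;
- the variables frozen in $\chi$ whose sign changes.

These sets, the signs $\sigma'$ on the free variables of $\chi$, and the colours of the last $kt$ slots determine $\chi'$. So this case contributes at most
$$\mathbb EZ\cdot2e^{3nH(\eta)}2^{n_{\mathsf f}}3^{kt}\max W\le\mathbb EZ\cdot\exp\big(n[\Phi_\star/2+\beta\log2+O_*(\delta)]\big).$$
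By (9) and $\Phi_\star>0$, this is at most $\Lambda\,\mathbb EZ$ for small $\delta$.

**Conclusion.** The three cases and (10) give $\mathbb EZ^2\le\mathrm{poly}\cdot(\mathbb EZ)^2$. Hence
$$\mathbb P(F^+\text{ is satisfiable})\ge\mathbb P(Z>0)\ge\frac{(\mathbb EZ)^2}{\mathbb EZ^2}\ge n^{-O_*(1)}.$$
This proves Proposition 5. With Propositions 3 and 4, it proves Theorem 1. ∎
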